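\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{remarks}[theorem]{\sc Remarks}

\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cO{{\mathcal O}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{On lifting connected automorphism groups to torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

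\maketitle

\begin{abstract}
We show that the connected automorphism group of a normal complete
variety lifts to every torsor whose structure group contains no
non-trivial torus, in arbitrary characteristic. No other structure group
has this property. Unless the structure group is \'etale, the result
fails for non-normal varieties, and its scheme-theoretic version fails
for smooth surfaces in every positive characteristic. For torsors under
abelian varieties, this answers two questions of Brion.
\end{abstract}

\section{Introduction}

Let $\pi : X \to Y$ be a torsor under a group scheme $G$, where $Y$ is a
complete variety. The $G$-equivariant automorphisms of $X$ form a group
scheme, whose neutral component comes with a homomorphism
$$
\pi_* : \Aut^{G,o}(X) \longrightarrow \Aut^o(Y).
$$
Brion proved that $\pi_*$ is surjective if $G$ is an abelian variety, $Y$
is normal, and the ground field has characteristic $0$. Moreover, $\pi_*$
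then restricts to an isogeny on some subgroup, and the result extends to
proper groups $G$ (see \cite[Theorem 5.4, Remarks 5.5, Corollary
5.6]{Br1}). He asked whether the assumptions on the characteristic and on
the singularities can be removed. His proof uses equivariant resolution
of singularities, and the fact that finite group schemes are \'etale in
characteristic $0$.

Our main result (Theorem \ref{thm:main}) removes the assumption on the
characteristic and enlarges the class of structure groups:
\emph{$\pi_*$ is surjective whenever $Y$ is normal and $G$ contains no
copy of $\bG_m$}. Here $G$ need not be proper, smooth, connected or
commutative. The assertion on isogenies holds if in addition $G$ is
proper or the characteristic is positive.

One would like to drop the remaining assumptions, and to have
surjectivity in the scheme-theoretic sense. We show that this is
impossible, by constructing counterexamples for each individual structure
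group. In particular, for every non-zero abelian variety $G$,
surjectivity fails for a $G$-torsor over the cuspidal cubic. In every
positive characteristic, there is also a $G$-torsor over a smooth
projective surface to which some vector field does not lift. Corollary
\ref{cor:class} determines exactly the groups $G$ for which each form of
the lifting property holds.

Torsors over an abelian variety that are invariant under translations are
studied in \cite{Br2}. The product formulas of Nori \cite{No} and
Mehta--Subramanian \cite{MS} for fundamental group schemes imply that
unipotent and finite torsors are invariant under actions of abelian
varieties; these formulas require both factors to be complete. The
parallel lifting problem for $\bG_m$-gerbes is treated by Olander
\cite{Ol}, who finds an infinitesimal obstruction on a fourfold in
characteristic $2$.

Section 2 contains some preliminaries. We then deal separately with the
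two factors of the Rosenlicht decomposition of $\Aut^o(Y)_{\red}$. In
Section 3, we lift the affine factor by transporting the torsor along
rational curves; this only requires $Y$ to be seminormal (Proposition
\ref{prop:aff}). In Section 4, we lift the anti-affine factor by using
rigidity and an alteration; this only requires $Y$ to be unibranch
(Proposition \ref{prop:ant}).

The main theorem is proved in Section 5, along with the necessity of its
assumptions on $G$. Non-normal bases are discussed in Section 6. In
Section 7, we determine the scheme-theoretic image of $\pi_*$ for
projective torsors under abelian varieties (Proposition \ref{prop:pic}),
and we construct the surface mentioned above (Theorem \ref{thm:inf}).

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of characteristic
$p \geq 0$. Schemes are of finite type over $k$, with the exception of
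automorphism and Picard schemes, and of the schemes over fields and
valuation rings in Section 3. Varieties are integral and separated, and
algebraic groups are smooth group schemes. Torsors and cohomology with
values in group schemes refer to the fppf topology.

We use the following structure results, for which we refer to
\cite[Theorems 1 and 2, Sections 4 and 5]{Br3}. Every connected group
scheme is an extension of an abelian variety by an affine group scheme.
Every group scheme $G$ has a largest connected affine algebraic subgroup
$G_{\aff}$; it is normal in $G_{\red}$, and $G^o_{\red}/G_{\aff}$ is an
abelian variety. Also, $G$ has a largest subgroup $G_{\ant}$ which is
\emph{anti-affine}, that is, has only constant regular functions. This
subgroup is normal and $G/G_{\ant}$ is affine. Anti-affine groups are
smooth, connected, commutative and divisible; they are semi-abelian
varieties if $p>0$. Every connected algebraic group $H$ has the
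\emph{Rosenlicht decomposition} $H = H_{\aff} H_{\ant}$.

We call $G$ \emph{torus-free} if it has no subgroup isomorphic to
$\bG_m$, or equivalently, if $G_{\aff}$ is unipotent. This property
passes to subgroups and quotients.

\section{Liftable actions}

We first list some known facts. Let $\pi : X \to Y$ be a $G$-torsor.

\begin{itemize}
\item[(A)] Reductions of the structure group to a subgroup scheme $N$
correspond to equivariant morphisms $X \to G/N$. If $G$ is connected,
then $X/N$ is a scheme. If $Y$ is proper, then the functor of equivariant
automorphisms of $X$ is represented by a group scheme $\Aut^G(X)$,
locally of finite type. See \cite[Lemma 3.2, Theorems 3.3 and 4.2]{Br1}.

\item[(B)] A torsor under an abelian variety $A$ over a regular
noetherian scheme has finite order \cite[Proposition XIII 2.6]{Ra1}.
Hence it reduces to the $n$-torsion subgroup scheme $A[n]$ for some $n$.

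\item[(C)] Let $S$ be a connected scheme and $T$ a complete variety. A
morphism from $S \times T$ to a separated scheme which contracts one
slice $\{s\} \times T$ factors through $S$ \cite[Proposition 6.1]{MFK}.

\item[(D)] If $H$ is anti-affine and $T$ is any scheme, then every
morphism from $H \times T$ to an affine scheme factors through $T$.
Indeed, $\cO(H \times T) = \cO(T)$.

\item[(E)] If $p>0$, then the pull-back of $X$ under the relative
Frobenius morphism $Y^{(-n)} \to Y$ reduces to $G_{\red}$ for $n \gg 0$.
Indeed, it is induced from $X^{(-n)}$ by the Frobenius homomorphism
$G^{(-n)} \to G$, which factors through $G_{\red}$ for $n \gg 0$.
\end{itemize}

From now on, $Y$ is a complete variety, and $\pi_*$ denotes the
homomorphism $\Aut^{G,o}(X) \to \Aut^o(Y)$ of neutral components. Let
$a : H \times Y \to Y$ be an action of a connected algebraic group. We
say that this action \emph{lifts} to $X$ if the image of $H$ in
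$\Aut^o(Y)$ is contained in that of $\pi_*$. This condition is unchanged
when $k$ is replaced with a larger algebraically closed field.

Equivalently, there are a surjective homomorphism of connected algebraic
groups $H' \to H$ and an $H'$-action on $X$ which commutes with $G$ and
makes $\pi$ equivariant: take for $H'$ the reduced neutral component of
$H \times_{\Aut(Y)} \Aut^G(X)$. If $H$ is anti-affine, then $H'_{\ant}$
still maps onto $H$, so that we may choose $H'$ anti-affine. An action
which lifts to a reduction of $X$ also lifts to $X$.

\begin{lemma}\label{lem:crit}
{\rm (i)} If $k$ is uncountable, then the action of $H$ lifts if and only
if the torsors $h^*X$ and $X$ are isomorphic for all $h \in H(k)$.

\noindent
{\rm (ii)} If $G$ is \'etale, then $\pi_*$ is faithfully flat.
\end{lemma}

\begin{proof}
(i) The condition is clearly necessary. For the converse, note that the
torsor is defined over a countable algebraically closed field, so that
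$\Aut^G(X)$ has countably many components. Thus, the preimage in $H$ of
the image of $\pi_*$ is a closed subgroup of countable index in $H(k)$.
As $H$ is irreducible and $k$ is uncountable, this subgroup is $H$.

(ii) Let $R$ be a finite local $k$-algebra, and let $h \in \Aut(Y)(R)$ be
trivial at the closed point. The \'etale torsors $h^*X_R$ and $X_R$
coincide over $Y$, and this identification extends to the thickening
$Y_R$. So the scheme-theoretic image of $\pi_*$ contains all
infinitesimal neighborhoods of the identity. It is therefore an open
subgroup scheme of the connected group $\Aut^o(Y)$, hence the whole
group.
\end{proof}

\section{Lifting actions of affine groups}

In this section, a \emph{test ring} is a complete discrete valuation ring
which contains $k$ and has an algebraically closed residue field.

\begin{lemma}\label{lem:line}
Let $G$ be torus-free. Let $q : W \to \Spec R$ be either the projective
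line over an algebraically closed field $R \supset k$, or a scheme
obtained from the projective line over a test ring $R$ by successive
blow-ups of closed points. Then every $G$-torsor $E$ over $W$ is the
pull-back of a $G$-torsor over $\Spec R$.
\end{lemma}

\begin{proof}
Assume first that $G$ is affine. We claim that the vector bundle $E(V)$
associated with any finite-dimensional $G$-module $V$ is trivial.

Suppose that $R$ is a field. By (E), the pull-back of $E$ under some
finite morphism $\phi : \bP^1 \to \bP^1$ reduces to $G_{\red}$. As
$\bP^1$ is simply connected, it reduces further to the unipotent group
$G^o_{\red}$. So $\phi^*E(V)$ is an iterated extension of trivial line
bundles, and hence is trivial. Since $E(V)$ is a sum of line bundles, it
is trivial as well.

If $R$ is a test ring, it follows that $E(V)$ is trivial on each reduced
irreducible component of the special fiber. Let $D$ be the exceptional
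curve of the last blow-up. As $H^1(D,\cO_D(-nD)) = 0$ for $n \geq 0$, the
bundle $E(V)$ is trivial on the formal neighborhood of $D$. By the
theorem on formal functions, it is the pull-back of a vector bundle under
that blow-up. Iterating, we obtain a vector bundle on $\bP^1_R$ which is
trivial on the special fiber, and hence is trivial by cohomology and base
change. This proves the claim.

As $\cO(W) = R$, the natural map $q^*q_*E(V) \to E(V)$ is an isomorphism.
The same holds for the sheaf of algebras $E(\cO(G))$, whose relative
spectrum is $E$, because $\cO(G)$ is a union of finite-dimensional
submodules. Thus, $E \cong W \times_R \Spec \cO(E)$ equivariantly.
Restricting along a section of $q$ shows that $\Spec \cO(E)$ is a
$G$-torsor over $\Spec R$.

For arbitrary $G$, the affine case shows that the $G/G^o$-torsor $E/G^o$
comes from $\Spec R$, and hence is trivial. So we may assume that $G$ is
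connected. Let $G \to A$ be a quotient abelian variety with affine
kernel. As $W$ is regular, (B) implies that $E$ reduces to the preimage
of some $A[n]$. This preimage is affine, and we apply the affine case
again.
\end{proof}

For any $k$-scheme $T$, every morphism $\bP^1_T \to G$ contracts the
geometric fibers, since $G$ contains no complete rational curve; hence it
factors through $T$. It follows that an automorphism of a torsor over
$\bP^1_T$ pulled back from $T$ is determined by its restriction along one
section.

Now let $K \supset k$ be any field, $s \in \bP^1(K)$, and $E$ a torsor
over $\bP^1_K$ under a torus-free group. Then there is a unique
isomorphism
\begin{equation}\label{eqn:can}
q^* s^* E \longrightarrow E
\end{equation}
which is the identity along $s$. Indeed, it exists over $\bar K$ by Lemma
\ref{lem:line}, and it descends to $K$ by uniqueness over
$\bar K \otimes_K \bar K$.

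Recall that a reduced scheme $B$ is \emph{seminormal} if every finite
bijective morphism from a reduced scheme to $B$ which induces
isomorphisms on all residue fields is an isomorphism. Normal schemes are
seminormal, and so are schemes that are smooth over a seminormal one
\cite{GT}. The next lemma is a version of a known criterion (see
\cite[Section 4]{Rs} and \cite{HK}).

\begin{lemma}\label{lem:glue}
Let $I \to B$ be a separated morphism, where $B$ is seminormal. Suppose
that we are given a lift $\sigma(b) \in I(K)$ of every point
$b \in B(K)$, for every field $K \supset k$, compatibly with field
extensions. Assume that for every test ring $R$, with fraction field $K$
and residue field $\kappa$, every $b \in B(R)$ has a lift in $I(R)$ which
restricts to $\sigma(b_K)$ and to $\sigma(b_\kappa)$. Then $\sigma$ is
induced by a unique section $B \to I$.
\end{lemma}

\begin{proof}
Each point $b \in B$, closed or not, yields a point $\sigma_b \in I$ with
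the same residue field. Let $\Gamma \subset I$ be the reduced closure of
the points $\sigma_\eta$, where $\eta$ runs over the generic points of
$B$.

Let $R_0$ be a discrete valuation ring with fraction field $k(\eta)$ and
center $b \in B$. It is dominated by a test ring $R$. By assumption,
$\sigma(\eta)$ extends to an $R$-point of $I$ centered at $\sigma_b$.
Since $R \cap k(\eta) = R_0$, the ring $R_0$ has center $\sigma_b$ on
$\Gamma$. By the noetherian valuative criterion \cite[Tag 0208]{St},
$\Gamma \to B$ is proper, and hence surjective.

Every non-generic point of $\Gamma$ is the center of some such $R_0$, and
hence is of the form $\sigma_b$ by separatedness. Thus, $\Gamma \to B$ is
finite and bijective with trivial residue field extensions. So it is an
isomorphism, and its inverse is the desired section. Uniqueness holds as
$B$ is reduced.
\end{proof}

\begin{proposition}\label{prop:aff}
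Let $G$ be torus-free, and $\pi : X \to Y$ a $G$-torsor over a seminormal
complete variety. Then every action of a connected affine algebraic group
$H$ on $Y$ lifts to $X$.
\end{proposition}

\begin{proof}
Consider an open subset $S \subset \bP^1$, a point $s_0 \in S(k)$, and a
morphism $\gamma : S \to H$ with $\gamma(s_0) = e$. Since $H$ is a
rational variety, $e$ has a neighborhood isomorphic to an open subset of
an affine space, and this neighborhood is covered by the images of such
morphisms. So it suffices to lift $\gamma$ to a morphism
$S \to \Aut^G(X)$ which sends $s_0$ to the identity.

Put $B := S \times Y$ and define $f : B \to Y$ by
$f(s,y) := \gamma(s) \cdot y$. Let $I \to B$ be the sheaf of isomorphisms
of torsors $p_2^*X \to f^*X$. We need a section of $I$ which is the
identity over $\{s_0\} \times Y$.

For a field $K \supset k$ and $y \in Y(K)$, the morphism
$f(-,y) : S_K \to Y$ extends to $f_y : \bP^1_K \to Y$, as $Y$ is
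complete. By (\ref{eqn:can}), there is a unique isomorphism
$\theta_y : q^* y^*X \to f_y^*X$ which is the identity at $s_0$. For
$s \in S(K)$, set $\sigma(s,y) := \theta_y(s) \in I(K)$. This is
compatible with field extensions.

Next, let $R$ be a test ring and $(s,y) \in B(R)$. The morphism
$f(-,y) : S_R \to Y$ extends to a morphism $f_y : W \to Y$, where $W$ is
obtained from $\bP^1_R$ by blowing up closed points not lying over $S_R$
\cite[Tag 0C5H]{St}. Lemma \ref{lem:line} yields an isomorphism
$\theta : q^*y^*X \to f_y^*X$ which is the identity along $s_0$. By
uniqueness, $\theta$ restricts to $\theta_{y_K}$ on the generic fiber,
and to $\theta_{y_\kappa}$ on the strict transform of $\bP^1_\kappa$. So
$\theta(s) \in I(R)$ is a lift as in Lemma \ref{lem:glue}.

Finally, choose a finite \'etale cover $B' \to B$ over which $p_2^*X$ and
$f^*X$ reduce to $G^o$. Over $B'$, the sheaf $I$ is the fiber bundle with
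fiber $G$ associated with a $G^o \times G^o$-torsor. Each component of
$G$ is homogeneous under $G^o \times G^o$, so this bundle is a scheme by
(A); it is separated over $B'$. As $B'$ is seminormal, Lemma
\ref{lem:glue} shows that $\sigma$ is induced by a section over $B'$. Its
two pull-backs to the reduced scheme $B' \times_B B'$ agree at all
points, and hence it descends to $B$. The resulting section is the
identity over $\{s_0\} \times Y$, since this holds pointwise.
\end{proof}

\section{Lifting actions of anti-affine groups}

Actions of anti-affine groups on torsors have the following descent
property.

\begin{lemma}\label{lem:desc}
Let $H$ be an anti-affine group, $\nu : Y' \to Y$ a finite surjective
equivariant morphism of $H$-varieties, and $X \to Y$ a $G$-torsor with
pull-back $X' \to Y'$. Assume that $G$ is affine or that $\nu$ is
bijective. Then every $H$-action on $X'$ which commutes with $G$ and lies
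over the action on $Y'$ descends to such an action on $X$.
\end{lemma}

\begin{proof}
Following Grothendieck (see \cite[Expos\'e XII, \S 2]{SGA6}), we factor
$\nu$ into effective epimorphisms. Set $\cB_0 := \nu_*\cO_{Y'}$ and
$$
\cB_{i+1} := \ker\big(\cB_i \rightrightarrows
\cB_i \otimes_{\cO_Y} \cB_i\big).
$$
These are $H$-linearized $\cO_Y$-algebras, and
$\cB_i \otimes_{\cO_Y} \cB_i = \cB_i \otimes_{\cB_{i+1}} \cB_i$. We have
$\cB_i = \cO_Y$ for $i \gg 0$. Otherwise, the supports of the
$\cB_i/\cO_Y$ stabilize to a non-empty closed set. At a generic point
$\eta$ of that set, their stalks have finite length, and hence
$\cB_{i+1,\eta} = \cB_{i,\eta}$ for $i \gg 0$. Then
$\cO_{Y,\eta} \to \cB_{i,\eta}$ is a finite epimorphism of rings, and so
is surjective, a contradiction.

We may thus assume that $\cB_1 = \cO_Y$. By flat base change, the
structure sheaf of $H \times X$ is then the analogous equalizer for the
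finite surjective morphism $H \times X' \to H \times X$. Hence this
morphism is an effective epimorphism.

Let $\beta : H \times X' \to X$ be the action followed by the projection.
Put $T := X' \times_X X'$, and let $\beta_1, \beta_2 : H \times T \to X$
be the two pull-backs of $\beta$. They have the same composite with
$\pi$, since $\nu$ is equivariant. So $\beta_2 = u \cdot \beta_1$ for a
unique morphism $u : H \times T \to G$, and $u = e$ on $\{e\} \times T$.
If $\nu$ is bijective, then $\beta_1$ and $\beta_2$ agree on closed
points, so that $u$ factors through an affine open neighborhood of $e$.
Thus, (D) applies under either assumption and gives $u = e$. So $\beta$
descends to a morphism $H \times X \to X$. The required identities may be
checked after pull-back under the schematically dominant morphism
$X' \to X$, where they hold by assumption.
\end{proof}

We say that a variety is \emph{unibranch} if its normalization map is
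bijective.

\begin{proposition}\label{prop:ant}
Let $G$ be torus-free, and $\pi : X \to Y$ a $G$-torsor over a complete
variety. Assume that $Y$ is unibranch or that $G$ is affine. Then every
action of an anti-affine group $H$ on $Y$ lifts to $X$.
\end{proposition}

\begin{proof}
We may assume that $k$ is uncountable, and use Lemma \ref{lem:crit} (i).
We will freely replace $H$ with an anti-affine group that maps onto it.

\smallskip

\noindent
\emph{Step 1: reduction to the case that $Y$ is normal and $G$ is
smooth.} The action of $H$ lifts to the normalization $\tilde Y$. Put
$Y' := \tilde Y$ if $p = 0$. If $p>0$, put $Y' := \tilde Y^{(-n)}$ for
$n \gg 0$, and replace $H$ with $H^{(-n)}$. Then $Y'$ is normal, and
$Y' \to Y$ is finite, surjective and equivariant; it is bijective if $Y$
is unibranch. The pull-back of $X$ to $Y'$ reduces to $G_{\red}$ by (E).
In view of Lemma \ref{lem:desc}, it suffices to treat this
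$G_{\red}$-torsor.

Together with Lemma \ref{lem:crit} (ii), this proves the proposition for
all finite group schemes $G$. In the remaining steps, $Y$ is normal and
$G$ is smooth.

\smallskip

\noindent
\emph{Step 2: $G$ is an abelian variety.} Let $\xi \in H^1(Y,G)$ be the
class of $X$; it may have infinite order. The smooth locus $U$ of $Y$ is
$H$-stable, and $n\xi$ vanishes on $U$ for some $n \geq 1$, by (B). Let
$X_n := X/G[n]$, a $G$-torsor with class $n\xi$. The isomorphisms
$p_2^*X_n \to a^*X_n$ form a $G$-torsor $T \to H \times Y$, and $T$ is a
scheme by (A). A trivialization of $X_n$ over $U$ gives a section
$\sigma$ of $T$ over $H \times U$, which is the identity over
$\{e\} \times U$.

We claim that $\sigma$ extends to $H \times Y$. By
\cite[Theorem 4.1]{dJ}, there is a surjective morphism $g : Y' \to Y$
from a smooth projective variety. (We do not need $H$ to act on $Y'$.)
Rational maps from smooth varieties to abelian varieties are morphisms,
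and $T$ is locally trivial for the \'etale topology. So
$\sigma \circ (\id \times g)$ extends to a morphism
$$
\sigma' : H \times Y' \longrightarrow T
$$
over $H \times Y$. On $\{e\} \times Y'$, it is the composite of $g$ with
the identity section. By (C), it therefore contracts $\{h\} \times D$ for
every $h \in H(k)$ and every irreducible component $D$ of a fiber of $g$.
Thus, the image of $\sigma'$ is finite over $H \times Y$. Over
$H \times U$, this image is that of $\sigma$. As $H \times Y$ is normal,
the image of $\sigma'$ is mapped isomorphically onto $H \times Y$, which
proves the claim.

It follows that $c(h) := h^*\xi - \xi$ is killed by $n$ for all
$h \in H(k)$. The $n$-torsion subgroup of $H^1(Y,G)$ is the image of
$H^1(Y,G[n])$, on which $H(k)$ acts trivially by Step 1. So
$$
c(hh') = h'^*c(h) + c(h') = c(h) + c(h').
$$
As $H(k)$ is divisible and $nc = 0$, we obtain $c = 0$.

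\smallskip

\noindent
\emph{Step 3: $G$ is connected and unipotent.} We argue by induction on
$\dim G$. Choose a central subgroup $N \cong \bG_a$. We may assume that
$H$ acts on the $G/N$-torsor $X/N$, which gives an isomorphism
$p_2^*(X/N) \to a^*(X/N)$. Its lifts to isomorphisms $p_2^*X \to a^*X$
form a $\bG_a$-torsor $T$ over $H \times Y$, trivial over
$\{e\} \times Y$. Since $\cO(H) = \cO(Y) = k$, the K\"unneth formula
reads
$$
H^1(H \times Y, \cO) = H^1(H,\cO_H) \oplus H^1(Y,\cO_Y).
$$
So the class of $T$ on $\{h\} \times Y$ is independent of $h$, and hence
is zero. Thus, $h^*X \cong X$ for all $h \in H(k)$.

\smallskip

\noindent
\emph{Step 4: $G$ is connected.} Put $N := G_{\aff}$ and $Z := X/N$. Then
$Z$ is a torsor over $Y$ under the abelian variety $G/N$, and hence is a
normal complete variety. By Steps 2 and 3, we may assume that $H$ acts on
$Z$ commuting with $G/N$, and acts compatibly on $X$ commuting with $N$.
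Then
$$
h \cdot (g \cdot x) = u(h,g,x) \cdot g \cdot (h \cdot x)
$$
for a unique morphism $u : H \times G \times X \to N$, which is trivial
for $h = e$. By (D), we have $u = e$; that is, $H$ commutes with $G$.

\smallskip

\noindent
\emph{Step 5: the general case.} Replacing $X$ with a component and $G$
with its stabilizer, we may assume that $X$ is connected. Let
$\Gamma := G/G^o$. By Lemma \ref{lem:crit} (ii) for $X/G^o \to Y$ and
Step 4 for $X \to X/G^o$, we may assume that $H$ acts on $X$ commuting
with $G^o$. Its image in $\Aut^{G^o}(X)$ lies in the largest anti-affine
subgroup $M$ of the neutral component. The group $M$ is commutative, and
$G(k)$ acts on it by conjugation through $\Gamma$. For $h \in H(k)$, the
element
$$
\prod_{\gamma \in \Gamma} \gamma h \gamma^{-1} \in M(k)
$$
commutes with $G(k)$, and hence with $G$ as $G \times X$ is reduced. It
induces $h^{|\Gamma|}$ on $Y$. Since $H(k)$ is divisible, all its
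elements lift to $X$.
\end{proof}

\section{Lifting automorphisms over normal varieties}

To obtain isogenies in positive characteristic, we need an extension of
Nori's result that unipotent torsors over a complete variety reduce to
finite group schemes (see \cite[Chapter IV]{No}).

\begin{lemma}\label{lem:proper}
If $p>0$ and $G$ is torus-free, then every $G$-torsor over a complete
variety $Y$ reduces to a subgroup scheme which is proper over $k$.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that the torsor is \emph{minimal},
that is, has no reduction to a strictly smaller subgroup scheme. The
induced torsors under quotients of $G$ are then minimal as well.

Suppose that $G$ is not proper. The torus-free semi-abelian variety
$G_{\ant}$ is an abelian variety, so the affine group $G/G_{\ant}$ has
positive dimension. Dividing by a Frobenius kernel, we obtain a smooth
quotient $Q$ of $G$ such that $V := Q^o$ is unipotent and non-trivial.
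Dividing further by the subgroup generated by the commutators and $p$-th
powers of $V$, we may assume that $V \cong \bG_a^d$ with $d \geq 1$.

Let $X_1 \to Y$ be the induced $Q$-torsor. The finite \'etale cover
$Z := X_1/V$ of $Y$ is connected by minimality, so $\cO(Z) = k$. As
$H^1(Z,\cO_Z)$ is finite-dimensional, the Frobenius iterates of any class
are linearly dependent. In other words, every class is killed by an
isogeny of $\bG_a$. So the $V$-torsor $X_1 \to Z$ becomes trivial after
dividing by a finite subgroup scheme $N \subset V$. We may take $N$
normal in $Q$, by replacing it with the sum of its finitely many
conjugates. Passing to $Q/N$, we may thus assume that
$X_1 \cong V \times Z$.

Then $Q$ acts on $\Spec \cO(X_1)$, and $V$ acts simply transitively on
it. So $X_1 \to \Spec \cO(X_1)$ is an equivariant morphism to a
homogeneous space of positive dimension. By (A), this contradicts
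minimality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a torus-free group scheme, and $\pi : X \to Y$ a $G$-torsor
over a normal complete variety. Then
$\pi_* : \Aut^{G,o}(X) \to \Aut^o(Y)$ is surjective.

If $G$ is proper or $p>0$, then there is a connected algebraic subgroup
$H \subset \Aut^{G,o}(X)$ such that $\pi_*$ restricts to an isogeny
$H \to \Aut^o(Y)_{\red}$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:aff} and
\ref{prop:ant}, applied to the two factors of the Rosenlicht
decomposition of $\Aut^o(Y)_{\red}$.

For the second one, we may assume that $G$ is proper by Lemma
\ref{lem:proper}. Let $K$ be the reduced neutral component of
$\ker \pi_*$. We have $h \cdot x = u(h,x) \cdot x$ for a morphism
$u : K \times X \to G$. By (C) applied to the irreducible components of
$X_{\red}$, the map $u(h,-)$ is constant on the closed points of each
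connected component of $X$. These components are permuted transitively by
$G(k)$. So if $h \in K(k)$ fixes a point $x_0 \in X(k)$, then it is the
identity on every closed fiber of $\pi$, and hence $h = e$ as $Y$ is
reduced.

Thus, the homomorphism $K \to G$, $h \mapsto u(h,x_0)^{-1}$ has a finite
kernel, and $K$ is an abelian variety. By \cite[Corollary, p.~434]{Ro},
we have $\Aut^{G,o}(X)_{\red} = KH$ for a connected algebraic subgroup
$H$ such that $K \cap H$ is finite. This subgroup has the required
property.
\end{proof}

For abelian varieties, we obtain the following extension of
\cite[Theorem 5.4]{Br1}. Recall from there that
$\Aut^{G,o}(X) = \Aut^o(X)$ in this case.

\begin{corollary}\label{cor:abel}
Let $\pi : X \to Y$ be a torsor under an abelian variety $G$ over a
complete variety. Then $\pi_* : \Aut^o(X) \to \Aut^o(Y)$ is surjective in
each of the following cases:
\begin{enumerate}
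\item $Y$ is normal.
\item $Y$ is seminormal and $\pi$ is projective.
\item $p=0$ and $\pi$ is projective.
\end{enumerate}
In these cases, every connected algebraic subgroup $H$ such that
$\Aut^o(X)_{\red} = GH$ and $G \cap H$ is finite is mapped isogenously
onto $\Aut^o(Y)_{\red}$.
\end{corollary}

\begin{proof}
The first case is covered by Theorem \ref{thm:main}. If $\pi$ is
projective, then it reduces to a finite subgroup scheme by
\cite[Corollary 3.5]{Br1}. To this reduction, we apply Propositions
\ref{prop:aff} and \ref{prop:ant} in the second case, and Lemma
\ref{lem:crit} (ii) in the third. The final assertion holds since $G$ is
the neutral component of $\ker \pi_*$ \cite[Proposition 5.1]{Br1}.
\end{proof}

The assumptions on $G$ in Theorem \ref{thm:main} cannot be weakened. For
$G = \bG_m$, this is observed at the end of \cite{Br1}.

\begin{proposition}\label{prop:opt}
{\rm (i)} If $G$ is not torus-free, then $\pi_*$ is not surjective for
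some $G$-torsor over an elliptic curve.

\noindent
{\rm (ii)} If $p=0$ and $G$ is not proper, then there is a $G$-torsor $X$
over an elliptic curve $Y$ such that no subgroup of $\Aut^{G,o}(X)$ is
mapped isogenously onto $\Aut^o(Y)$.
\end{proposition}

\begin{proof}
There are infinitely many isogeny classes of elliptic curves over $k$. So
we may choose an elliptic curve $Y$ such that every morphism from a curve
isogenous to $Y$ to $G_{\red}/G_{\aff}$ is constant.

(i) Choose a subgroup $\bG_m \subset G_{\aff}$, and let $X$ be induced
from a line bundle $L$ of degree $1$. Let $t$ be a translation such that
$t^*X \cong X$. Denote by $l_{ij}$ and $l'_{ij}$ transition functions of
$L$ and $t^*L$ for an open cover $(U_i)$. Then there are morphisms
$u_i : U_i \to G_{\red}$ with $u_i l_{ij} = l'_{ij} u_j$. Modulo
$G_{\aff}$, they glue to a constant morphism. So $u_i = v_i g$, where
$g \in G(k)$ and $v_i : U_i \to G_{\aff}$, and we have
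$$
v_i \, (g l_{ij} g^{-1}) = l'_{ij} \, v_j .
$$
A faithful representation of $G_{\aff}$ now yields an isomorphism
$\bigoplus_r L^{b_r} \cong \bigoplus_r t^*L^{a_r}$, where the $a_r$ are
the weights of $\bG_m$. Fix a weight $a \neq 0$. By the Krull--Schmidt
theorem and comparison of degrees, $t^*L^a \cong L^a$. This holds for
only finitely many $t$.

(ii) By (i), we may assume that $G_{\aff}$ is unipotent. It is
non-trivial, and so contains $\bG_a$. Let $X$ be induced from a
non-trivial $\bG_a$-torsor $X_1$ over $Y$. If a connected subgroup $H$ is
mapped isogenously onto $\Aut^o(Y) = Y$, then an orbit map trivializes
the pull-back of $X$ to $H$. The pull-back of $X_1$ is then obtained from
the torsor $G \to G/\bG_a$ via a morphism $H \to G/\bG_a$. The image of
this morphism lies in a fiber of $G/\bG_a \to G/G_{\aff}$, which is
affine; hence it is a point. So $X_1$ becomes trivial over $H$. But
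$H^1(Y,\cO_Y) \to H^1(H,\cO_H)$ is injective as $p = 0$, a contradiction.
\end{proof}

\section{Torsors over non-normal varieties}

We construct torsors by pinching, as Raynaud did over a nodal curve in
\cite[XIII 3.1]{Ra1}. Let $Y$ be a projective variety obtained from a
projective variety $\tilde Y$ by pinching a closed subscheme $\tilde D$
along a finite morphism $\nu : \tilde D \to D$. Given a morphism
$\varphi : \tilde D \to G$, we pinch $G \times \tilde Y$ along
$$
G \times \tilde D \longrightarrow G \times D, \quad
(g,d) \longmapsto \big( g \varphi(d), \nu(d) \big).
$$
By \cite[Th\'eor\`emes 5.4 and 2.2]{Fe}, the result is a scheme
$X_\varphi$ which is flat over $Y$, with pull-backs $G \times \tilde Y$
over $\tilde Y$ and $G \times D$ over $D$. It inherits the left action of
$G$. The map $G \times X_\varphi \to X_\varphi \times_Y X_\varphi$ is a
morphism of flat $Y$-schemes which is an isomorphism on fibers, so
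$X_\varphi$ is a $G$-torsor. An isomorphism $X_\varphi \to X_\psi$ yields
morphisms $\alpha : \tilde Y \to G$ and $\beta : D \to G$ such that
\begin{equation}\label{eqn:pinch}
\alpha \, \psi = \varphi \, (\beta \circ \nu) \quad \text{on } \tilde D.
\end{equation}

\begin{proposition}\label{prop:cusp}
{\rm (i)} If $G$ is torus-free and not \'etale, then $\pi_*$ is not
surjective for some $G$-torsor over the cuspidal cubic.

\noindent
{\rm (ii)} If $G$ is a non-zero abelian variety and $C$ is the nodal
cubic, then $\pi_*$ is not surjective for some $G$-torsor over
$G \times C$.
\end{proposition}

\begin{proof}
(i) The cuspidal cubic $Y$ is obtained from $\bP^1$ by pinching
$\tilde D = \Spec k[t]/(t^2)$ to a point. View a non-zero $v \in \Lie(G)$
as a morphism $\tilde D \to G$. The group $\bG_m$ acts faithfully on $Y$
by scaling $t$, and $\lambda^*X_v \cong X_{\lambda v}$ for
$\lambda \in k^*$. If $X_v \cong X_{\lambda v}$, then the morphisms
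$\alpha$ and $\beta$ in (\ref{eqn:pinch}) are constant, and take the same
value $g$. Thus, $\lambda v = \Ad(g^{-1}) v$. But $\Ad(G_{\red})$ is a
linear algebraic group with unipotent neutral component. If $m$ is its
number of components, it follows that $\lambda^m = 1$. So only finitely
many $\lambda$ lift to $X_v$.

(ii) The variety $Y = G \times C$ is obtained from $G \times \bP^1$ by
pinching $G \times \{0,\infty\}$ onto $G$. Writing $G$ additively, put
$\varphi(x,0) := 0$ and $\varphi(x,\infty) := x$. The pull-back of
$X_\varphi$ under the translation by $g \in G(k)$ is $X_\psi$, where
$\psi - \varphi$ equals $0$ on $G \times \{0\}$ and $g$ on
$G \times \{\infty\}$. Every morphism $\alpha : G \times \bP^1 \to G$
factors through the first projection. So (\ref{eqn:pinch}) forces
$g = 0$, and no non-trivial translation lifts.
\end{proof}

\begin{remarks}
(i) The first base is unibranch and the second is seminormal. Thus,
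neither condition alone can replace normality in Theorem \ref{thm:main},
even for abelian varieties. Also, the smoothness assumption on which
\cite[Corollary 5.6]{Br1} rests does not appear in its statement; these
examples show that some such assumption is needed there.

\smallskip

\noindent
(ii) If $p>0$ and $G$ is an abelian variety, then $X_v$ is finite over
$X_{pv} = G \times Y$, and hence is projective. So seminormality cannot
be omitted in case 2 of Corollary \ref{cor:abel}.
\end{remarks}

\section{Lifting infinitesimal automorphisms}

In this section, $p>0$. The group scheme $\Aut^o(Y)$ may then be
non-reduced, so that $\pi_*$ may be surjective without being faithfully
flat.

Let $F$ be a finite commutative group scheme with Cartier dual $F^D$. By
\cite[Proposition 6.2.1]{Ra2}, the fppf sheaf associated with
$S \mapsto H^1(Y \times S,F)$ is the sheaf of homomorphisms from $F^D$ to
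the Picard scheme $\Pic(Y)$. In particular, an $F$-torsor over $Y$ is
classified by a homomorphism $F^D \to \Pic(Y)$.

\begin{proposition}\label{prop:pic}
Let $G$ be an abelian variety, $F \subset G$ a finite subgroup scheme,
and $Z \to Y$ an $F$-torsor over a complete variety, classified by
$c : F^D \to \Pic(Y)$. Let $X := G \times^F Z$. Then the scheme-theoretic
image of $\pi_*$ is the neutral component of the stabilizer $\Aut(Y)_c$
of $c$.
\end{proposition}

\begin{proof}
An $S$-point of $\Aut(Y)$ lifts to $\Aut^F(Z)$ locally on $S$ if and only
if it fixes $c$. So $\Aut^F(Z) \to \Aut(Y)_c$ is an $F$-torsor, and
induces a faithfully flat map of neutral components. As $\Aut^F(Z)$ acts
on $X$ commuting with $G$, the image of $\pi_*$ contains $\Aut(Y)_c^o$.

Conversely, let $\phi : X \to G/F$ be the equivariant morphism with fiber
$Z$. By (C), we have $\phi(h \cdot x) - \phi(x) = \chi(h)$ for a morphism
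$\chi : \Aut^{G,o}(X) \to G/F$. This is a homomorphism which restricts to
the quotient map on $G$. Hence $\Aut^{G,o}(X) = G \cdot \ker\chi$. Since
$\ker\chi$ stabilizes $Z$, the image of $\pi_*$ lies in $\Aut(Y)_c$; and
this image is connected.
\end{proof}

\begin{corollary}
Let $Y$ be a smooth complete variety. Then $\pi_*$ is faithfully flat for
all torsors over $Y$ under abelian varieties if and only if $\Aut^o(Y)$
acts trivially on $\Pic^\tau(Y)$.
\end{corollary}

\begin{proof}
By (B), every such torsor is as in Proposition \ref{prop:pic}, and $c$
takes its values in $\Pic^\tau(Y)$. So the condition is sufficient.
Conversely, $\Pic^\tau(Y)$ is proper, so that its $n$-torsion subgroup
schemes are finite and form a schematically dense family. The inclusion
of each of them classifies a torsor under a finite commutative group
scheme, which embeds in an abelian variety
\cite[Th\'eor\`eme 3.1.1]{BBM}. We conclude by Proposition
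\ref{prop:pic} again.
\end{proof}

We now construct a smooth surface over which faithful flatness fails for
all non-\'etale groups. It is a quotient of the product of a
supersingular elliptic curve and a singular curve by $\alpha_p$. Martin
used quotients of this kind to obtain elliptic surfaces with many vector
fields \cite[Section 5]{Ma}. We begin with the choice of the singular
curve.

Let $C_0$ be an elliptic curve with origin $o$ and function field $K$,
and put $A := \cO(C_0 \setminus \{o\})$. Choose $f \in K$ with divisor
$P_3 + P_4 - P_1 - P_2$, where the $P_i$ are distinct points other than
$o$. Choose a non-zero $v \in A$ vanishing at all the $P_i$, and let
$m \geq 4$ be the order of its pole at $o$. By the Riemann--Roch theorem,
there exists $y \in A$ such that:
\begin{itemize}
\item[(a)] $y$ has a pole of order $n \geq pm$ at $o$, with $n$ prime to
$p$;
\item[(b)] $dy$ does not vanish at any zero of $v$;
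\item[(c)] the function $dy/d(1/f)$ takes distinct values at $P_1$ and
$P_2$.
\end{itemize}
The derivation $\partial := d/dy$ of $K$ has kernel $K^p$, satisfies
$\partial^p = 0$, and vanishes to order $n+1$ at $o$.

Let $C_1 \subset C_0$ be the complement of the zeros of $dy$. The
homeomorphism $\Spec A \to \Spec A^p[y]$ is an isomorphism away from
these zeros. Gluing $C_1$ with $\Spec A^p[y]$, we obtain an integral
projective curve $C$ with normalization $C_0$, on which $\partial$ is a
regular vector field. The curve $C$ is covered by the affine open subsets
$C_1$ and $C_2 := C \setminus \{P_1,\ldots,P_4\}$. The function $f$ is
invertible on $C_1 \cap C_2$, and $f^p$ is invertible on $C_2$. For
$w \in \cO(C_1 \cap C_2)$, we denote by $[w] \in H^1(C,\cO_C)$ its
\v{C}ech class.

\begin{lemma}\label{lem:cech}
The classes $[\partial f/f]$ and $[\partial f]$ are non-zero.
\end{lemma}

\begin{proof}
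Let $w$ be $\partial f/f$ or $\partial f$, and suppose that $\psi - w$ is
regular on $C_1$ for some $\psi \in \cO(C_2)$. In the first case, $\psi$
has simple poles at the four points $P_i$. In the second case, it has
double poles at $P_1$, $P_2$ and no other pole. In both cases,
$\partial\psi$ is regular on $C_2$ and has at most $8$ poles, counted
with multiplicity. It also vanishes at $o$ to order at least $n+1 > 8$.
So $\partial\psi = 0$, that is, $\psi = \phi^p$ for some $\phi \in K$.

In view of the orders of the poles, we must have $w = \partial f$ and
$p = 2$. Then $\phi$ lies in $H^0(C_0,\cO(P_1+P_2))$, which has basis
$1,f$. Write $\phi = \lambda f + \mu$. Then
$\partial f/f^2 = -\partial(1/f)$ takes the value $\lambda^2$ at both
$P_1$ and $P_2$, which contradicts (c).
\end{proof}

The vector field $\delta := v^p \partial$ is regular on $C$ by (a), and
$\delta^p = 0$. So it defines an action of $\alpha_p$ on $C$. Let $E$ be
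a supersingular elliptic curve, on which $\alpha_p \subset E$ acts by
translations. The diagonal action on $E \times C$ is free, and we set
$$
Y := (E \times C)/\alpha_p .
$$
This is a projective surface, and we check that it is smooth. The open
subset $(E \times C_1)/\alpha_p$ is smooth, as it has a smooth faithfully
flat cover. By (b), the curve $C$ is the union of $C_1$ and
$C' := \Spec A^p[y,v^{-p}]$. Since $\delta(y/v^p) = 1$, the curve $C'$ is
an $\alpha_p$-torsor over the smooth curve $\Spec A^p[v^{-p}]$. So
$(E \times C')/\alpha_p$ is an $E$-torsor over that curve, and is smooth
as well.

As $\partial$ commutes with $\delta$, it descends to a vector field on
$Y$, still denoted by $\partial$. The morphism
$j : C = \{0\} \times C \to Y$ is compatible with these vector fields.

\begin{theorem}\label{thm:inf}
For every group scheme $G$ which is not \'etale, there is a $G$-torsor
$\pi : X \to Y$ over the above smooth projective surface such that
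$\partial$ is not in the Lie algebra of the scheme-theoretic image of
$\pi_*$. In particular, $\pi_*$ is not faithfully flat.
\end{theorem}

\begin{proof}
The restricted Lie algebra $\Lie(G)$ is non-zero, so $G$ contains a
subgroup $F$ isomorphic to $\mu_p$ or $\alpha_p$. We treat both cases
together, with ``resp.'' referring to $\alpha_p$.

Define an $F$-torsor $\tilde C \to C$ by the equation $z^p = f^p$ over
$C_2$, and by $z_1^p = 1$ (resp.\ $z_1^p = 0$) over $C_1$, glued via
$z = z_1 f$ (resp.\ $z = z_1 + f$). We lift $\delta$ by setting
$\delta z = 0$. Then $\delta z_1 = -z_1 \delta f/f$ (resp.\
$\delta z_1 = -\delta f$) is regular over $C_1$, since $v^p$ vanishes to
order at least $2$ at each $P_i$. This lift commutes with $F$ and
satisfies $\delta^p = 0$, as may be checked over $C_2$. So
$Z := (E \times \tilde C)/\alpha_p$ is an $F$-torsor over $Y$ with
$j^*Z = \tilde C$. We put $X := G \times^F Z$; this is a scheme since
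$G \times Z$ is quasi-projective.

Let $\eta$ be the class of the cocycle $f$ in $H^1(C,\cO_C^*)$ (resp.\ in
$H^1(C,\cO_C)$). It is the class of the torsor under $\bG_m$ (resp.\
$\bG_a$) induced from $\tilde C$. Denote by $h$ the automorphism
$1 + \varepsilon \partial$ of $Y$ or $C$ over the ring of dual numbers
$k[\varepsilon]$. In additive notation,
\begin{equation}\label{eqn:move}
h^*\eta = \eta + \varepsilon [w], \quad \text{where }
w = \partial f/f \ \ (\text{resp. } w = \partial f).
\end{equation}
By Lemma \ref{lem:cech}, we have $[w] \neq 0$, and hence $\eta \neq 0$.

It follows that $\cO(\tilde C) = k$. Indeed, for $F = \mu_p$, we have
$\cO(\tilde C) = \bigoplus_{i=0}^{p-1} H^0(C,L^i)$, where $L$ is a line
bundle of order $p$. For $F = \alpha_p$, the operator $d/dz$ acts
nilpotently on $\cO(\tilde C)$ with kernel $k$. If
$\cO(\tilde C) \neq k$, then $du/dz = 1$ for some global function $u$. So
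$u - z \in \cO(C_2)$ and $u - z_1 \in \cO(C_1)$, which contradicts
$\eta \neq 0$.

Suppose now that $h$ lies in the scheme-theoretic image of $\pi_*$. Then
$h$ lifts to some $\theta \in \Aut^{G,o}(X)(R)$, where $R$ is a local
algebra, finite and flat over $k[\varepsilon]$. Multiplying by a
$k$-point of $\ker \pi_*$, we may assume that $\theta$ is the identity at
the closed point. We pull back $\theta$ to $j^*X = G \times^F \tilde C$.
The composite
$$
\tilde C_R \stackrel{\theta}{\longrightarrow} (G \times^F \tilde C)_R
\longrightarrow G/F
$$
has a single point as its image. Hence it factors through
$\Spec \cO(\tilde C_R) = \Spec R$. After a finite flat local extension of
$R$, the resulting point of $G/F$ lifts to some $g \in G(R)$, trivial at
the closed point.

Then $\theta' := g^{-1}\theta$ restricts to an automorphism of
$\tilde C_R$ lying over $h$. For functorial points $t$ of $F$ and $x$ of
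$\tilde C$, we have
$\theta'(t \cdot x) = (g^{-1} t g) \cdot \theta'(x)$. So
$t \mapsto g^{-1} t g$ defines an automorphism $\lambda$ of $F_R$,
trivial at the closed point, and
$$
h^*\tilde C_R \cong \lambda_* \tilde C_R .
$$

If $F = \mu_p$, then $\lambda$ is the identity. Thus, $h^*\eta = \eta$ in
$\Pic(C)(R)$, and hence in $\Pic(C)(k[\varepsilon])$. This contradicts
(\ref{eqn:move}).

If $F = \alpha_p$, then $\lambda$ is a unit of $R$, and
$\eta + \varepsilon[w] = \lambda\eta$ in $H^1(C,\cO_C) \otimes R$. As
$\varepsilon \neq 0$ in $R$, it follows that $[w] \in k\eta$. But
$[w] = \partial\eta$, and $\partial$ acts nilpotently on $H^1(C,\cO_C)$.
So $[w] = 0$, again a contradiction.
\end{proof}

\begin{remark}
If $G$ is an abelian variety, then $X$ is smooth and projective, the
relative tangent bundle of $\pi$ is trivial, and $\partial$ lifts to no
vector field on $X$. Thus, the statement on vector fields in
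\cite[Remarks 5.5 (ii)]{Br1} fails in every positive characteristic. The
dimension of $Y$ is the smallest possible, by Theorem \ref{thm:main} and
the smoothness of the automorphism schemes of smooth complete curves.
\end{remark}

Theorems \ref{thm:main} and \ref{thm:inf}, Propositions \ref{prop:opt}
and \ref{prop:cusp}, and Lemma \ref{lem:crit} (ii) together give the
following classification, in which $p$ is again arbitrary.

\begin{corollary}\label{cor:class}
Let $G$ be a group scheme.

\smallskip

\noindent
{\rm (i)} The map $\pi_*$ is surjective for all $G$-torsors over normal
complete varieties if and only if $G$ is torus-free.

\smallskip

\noindent
{\rm (ii)} It restricts to an isogeny from a connected algebraic subgroup
onto $\Aut^o(Y)_{\red}$ for all these torsors if and only if $G$ is
proper (when $p=0$) or torus-free (when $p>0$).

\smallskip

\noindent
{\rm (iii)} It is surjective for all $G$-torsors over complete varieties
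if and only if $G$ is \'etale.

\smallskip

\noindent
{\rm (iv)} When $p>0$, it is faithfully flat for all $G$-torsors over
smooth projective varieties if and only if $G$ is \'etale.
\end{corollary}

\end{document}
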